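# Pachner moves on Haken 3-manifolds without a canonical hierarchy

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We follow Mijatović's conventions. All 3-manifolds are compact, orientable and PL, and Haken manifolds have incompressible boundary. Triangulations need not be combinatorial, and Pachner moves include the boundary moves. Write $e^h$ for the $h$-fold iterate of $x\mapsto 2^x$.

**Known results.** Mijatović [M4, Theorems 1.1 and 2.1] proved that two triangulations of a knot complement, with $p$ and $q$ tetrahedra, are related by at most $e^{2^{ap}}(p)+e^{2^{aq}}(q)$ moves, where $a\le200$. He proved the same for every Haken manifold whose strongly simple JSJ pieces avoid three families of surface bundles and semi-bundles.

His proof reruns the canonical hierarchy argument of [M3] and uses the main theorem of [M2]. That argument fails on fibres. He avoids them using the Culler–Shalen separating surface theorem, which rests on hyperbolisation, and work of Thurston and Tollefson–Wang on the Thurston norm.

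I know of no other proof. Coward and Lackenby [CL] build on this one. Kalelkar and Phanse [KP] treat geometric triangulations. Lackenby's polynomial bounds on Reidemeister moves [L] depend on the link type.

**What is new.** We give a shorter proof that uses none of the ingredients just listed. It also removes the three exceptions and lowers the constant.

Let $\kappa(M)$ be the largest number of disjoint, pairwise non-parallel, connected, closed, two-sided incompressible surfaces in $M$. If $M$ has a triangulation with $t$ tetrahedra, Kneser's count gives $\kappa(M)<6t+2\dim H_1(M;\mathbb Z_2)\le 8t+2$.

**Theorem.** *Let $M$ be a Haken manifold with characteristic submanifold $\Sigma$, or a solid torus with $\Sigma=M$. Let $P$ and $Q$ be triangulations of $M$ with $p$ and $q$ tetrahedra. Then at most*
$$e^h(\max(p,q)),\qquad h=2^{2\kappa(M)+20}\le 2^{40\min(p,q)},$$
*Pachner moves transform $P$ into a triangulation isomorphic to $Q$. Up to isotopy, the homeomorphism realising the isomorphism is supported in $\Sigma$. It does not permute the components of $\partial M$.*

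This contains both theorems of [M4], with $a=40$.

**The idea.** Nothing needs to be canonical. We only need one cell decomposition that is not too complicated in either triangulation.

In a simple manifold, an essential surface found in $P$ is automatically controlled in $Q$. The difficulty is that $P$ and $Q$ may induce very different triangulations on it. One use of induction finds a pants decomposition of the surface that is short in both. We never estimate the twisting about its curves. A second use of induction confines that twisting to solid tori and collars, which we cellulate afresh. If the surface is a fibre, we find the first curve by interpolating between the two length functions.

Following $I$-bundles across a surface is Haken's idea (see [Ma]). Lemma 4 replaces Hemion's theorem [He]. Its interpolation is in the spirit of Bowditch [B], and its pigeonhole step is familiar from conjugacy problems in groups.

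## 2. Tools

### Pairs

A *pair* $(W,\Gamma)$ consists of an irreducible 3-manifold $W$, Haken if closed, and a graph $\Gamma\subset\partial W$ called the *pattern*. The pattern may have circle components. Its *faces*, the components of $\partial W-\Gamma$, must be $\pi_1$-injective. A set is *clean* if it misses $\Gamma$. Isotopies preserve $\Gamma$.

A surface is *essential* if it is incompressible, is boundary-incompressible with respect to clean discs, and has no sphere or boundary-parallel disc component. Put
$$x(F)=2|F\cap\Gamma|-\chi(F).$$

A *trivial region* is one of the following:

- a solid torus in the interior of $W$;
- a collar of a clean boundary torus;
- a collar of a boundary annulus that meets $\Gamma$ only in core circles.

The frontier of such a collar is a *trivial* torus or annulus. A connected pair is *simple* if all its incompressible tori and clean incompressible annuli are trivial. A compressible torus bounds a solid torus or lies in a ball, so:

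(∗) *In a simple pair, a torus or clean annulus that carries a nontrivial element of $\pi_1W$ is the frontier of a trivial region.*

### Quoted results

We use the classical facts about $I$-bundles, Seifert manifolds and their incompressible surfaces [W, Ja] (for one-sided surfaces, [M2, Proposition 2.6]). We also use the following.

**(B) Balls** ([M1, Theorem 1.2], in the form [M2, Theorem 5.2]). A triangulated 3-ball with $t$ tetrahedra can be changed into the cone on its boundary by at most $2^{10^7t^2}$ interior moves.

**(D) Discs** [JT, §6]. A triangulated handlebody has a complete system of disjoint meridian discs that are vertex normal surfaces.

**(N) Normal sums** ([JO]; [Ma, 3.3.25, 4.1.36, 6.3.20, 6.3.21]; collected in [L, §2]). An essential surface $F$ has a normal representative of least weight. If $F$ is two-sided, this weight is the sum of the least weights of its components.

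Suppose $F$ has least weight, and is either connected or has no trivial annulus or boundary-parallel torus component. If $F=F_1+F_2$ with both summands nonempty, then:

1. Each $F_i$ is incompressible and has no sphere, projective plane or clean disc component.
2. If $F$ is two-sided, neither $F_i$ has a trivial component.
3. Isotope the summands to minimise $|F_1\cap F_2|$ while keeping their sum (*reduced form*). Then no *patch*, meaning a piece of an $F_i$ cut along $F_1\cap F_2$, is a disc that misses $\partial W$ or meets it in one clean arc.

With $n$ tetrahedra, vertex and fundamental surfaces have coordinates at most $n2^{7n+2}$ [HLP]. So there are $2^{O(n^2)}$ of them.

**(J) The characteristic submanifold** [JS, Jo]. A pair has a clean characteristic submanifold $\Sigma$ whose frontier consists of essential annuli and nontrivial essential tori. Each component of $\Sigma$ is one of:

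- a Seifert manifold meeting $\partial W$ in a union of fibres;
- an $I$-bundle with $\chi<0$ meeting $\partial W$ in its horizontal boundary.

Give each complementary piece the pattern formed by $\Gamma$ and the boundary of its frontier. It is then simple, or is a copy of $T^2\times I$ between two frontier tori. As in [M3], a torus bundle whose monodromy fixes no slope has $\Sigma\cong T^2\times I$.

Fibrations never match across a frontier component $J$. We use this in the following form. Take disjoint annuli or clean squares that meet $J$ exactly in their two ends, these ends being essential circles or spanning arcs. If none is parallel into $J$, then some side of $J$ meets none of them. (In minimal position such surfaces are vertical in the pieces they cross, so ends on both sides would make the fibrations match.)

**(T) Mapping classes** [FM, I, Pe]. Let $F$ be an orientable surface with $\chi<0$, or a torus. Isotopies may move the boundary.

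- Finite groups of mapping classes have order at most $84|\chi|+12$.
- A filling curve system has finite stabiliser. A finite group preserving no multicurve has finite centraliser.
- A class with empty canonical reduction system is periodic or (pseudo-)Anosov.
- On the centraliser of a (pseudo-)Anosov class, the logarithmic stretch of the unstable foliation is a homomorphism with finite kernel. Its positive values are at least $\log2/(12|\chi|+12)$.

### Bounded and common objects

We carry two triangulations $P,Q$ of a pair. Each has at most $n$ tetrahedra and contains $\Gamma$ as a subcomplex.

A number is *bounded* if it is at most $e^{100}(n)$. Each estimate for which we use this word composes a handful of polynomial or exponential bounds with absolute constants below $10^{10}$, so this leaves ample room.

A *refinement* of $P$ is a combinatorial triangulation in which every simplex of $P$ is a subcomplex. A family of subpolyhedra is *bounded in $P$* if an isotopy carries it to subcomplexes of a refinement of bounded size. It is *common* if it is bounded in both $P$ and $Q$.

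Having found a common family, we isotope and refine $P$ and $Q$ so that both contain it, and replace $n$ by $e^{100}(n)$. This is one *round*. Disjoint pieces are treated simultaneously.

A *cellulation* is a regular cell decomposition containing the pattern as a subcomplex. A *curve* is a homotopically nontrivial simple closed curve in a surface. If the surface is a subcomplex, the length $\ell_P(c)$ is the least number of crossings with its edges in the isotopy class of $c$.

We use these routine facts freely.

- Normal surfaces of bounded weight are bounded. So are graphs in a surface with boundedly many edges and crossings. So is an $I$-bundle neighbourhood of a subcomplex surface, with the prisms over its cells.
- Curves can be given least length and minimal position simultaneously, by swapping across bigons. The minimal position of two multicurves is unique up to isotopy.
- Refining, or measuring inside a $\pi_1$-injective subcomplex, changes lengths by a factor at most linear in the size of the triangulation. A surface with a non-peripheral curve has one of linear length.
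- If a common graph cuts a surface into discs, then any graph with boundedly many edges that crosses it boundedly often is common. In particular the graph extends to a common cellulation. We choose this with no vertices of valence two.
- A cell-preserving isotopy of a subcomplex extends to a cell-preserving isotopy of the whole. So cellulating one piece does not disturb cells built earlier.
- A slope determined by homological equations with bounded data is bounded, by Cramer's rule.

**Lemma 1.** *If $M$ has a common cellulation, then boundedly many moves and an isotopy take $P$ to $Q$.*

*Proof.* Suppose a triangulation $T$ refines a cellulation $\mathcal C$. We change $T$ into the barycentric subdivision of $\mathcal C$ by starring the cells in order of decreasing dimension.

When we reach a cell, the tetrahedra meeting its interior form a ball, the join of the cell with its link. If the cell lies in $\partial M$, first shell the disc formed by the boundary triangles meeting its interior. This changes that disc into a cone, at the cost of gluing one tetrahedron onto the ball per triangle. In either case the ball now has the required boundary triangulation. Two applications of (B) give it the required interior.

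The procedure also works when $T=\mathcal C$ is non-combinatorial, since only the interiors of the balls need be embedded. So we may replace $P$ and $Q$ by their second barycentric subdivisions, which are cellulations.

A bounded refinement of $P$ containing $\mathcal C$ is now within boundedly many moves of the barycentric subdivisions of both $P$ and $\mathcal C$. The same holds for $Q$. ∎

**Lemma 2.** *In a triangulated pair the following hold.*

(a) *If the pair is simple, a two-sided essential surface $F$ with no trivial component has least weight at most $Kx(F)$, with $K$ bounded.*

(b) *If $W$ is closed, it contains a bounded two-sided essential surface. This can be taken to be a torus if $W$ contains an incompressible torus. If the pair contains a nontrivial clean incompressible annulus, it contains a bounded one.*

(c) *The frontier of $\Sigma$ is bounded.*

Versions of (c) appear in [M3] and [L].

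*Proof.* (a) Write a least weight representative as a sum of fundamental surfaces. The function $x$ is additive. By (N1), every summand has $x\ge1$, except for clean summands with $\chi=0$. Each of those occurs at most once, since its double would be trivial, contrary to (N2). So there are at most $x(F)+2^{O(n^2)}$ summands, and $x(F)\ge1$.

(b) Let $F$ be a connected surface of the required kind, of least weight. Then $2F$ also has least weight. Take a fundamental summand $F_1$ of $F$, with boundary in the annulus case. By (N), a component of $2F_1$ is of the required kind.

(c) By (N), it suffices to treat one least weight component $J$. We show that $J\ne2F_1+F_2$ with both summands nonempty. Then $J$ is twice a fundamental surface or a sum of distinct ones, so it is bounded.

Suppose otherwise, and put the sum of $2F_1$ and $F_2$ in reduced form. Each intersection curve leaves a *trace*: the annulus or square of weight zero joining the two sheets of $J$ created there. By (N3), its ends are essential circles or spanning arcs of $J$. No trace is parallel into $J$. Pushing $J$ across such a parallelism would lower its weight, either at once or after removing the resulting fold.

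By (J), one side of $J$ meets no trace. Pushing $J$ off to that side gives a connected surface that misses $2F_1$ and runs alongside every patch of $F_2$. But $2F_1$ is the frontier of a neighbourhood of $F_1$, and $F_2$ crosses it because $J$ is connected. So $F_2$ has patches both inside and outside that neighbourhood, a contradiction. ∎

**Lemma 3.** *Let $X$ be a triangulated $I$-bundle whose horizontal boundary is a subcomplex. Let $\sigma$ be the involution exchanging the ends of the fibres. Then $\ell(\sigma c)\le K\ell(c)$ for every curve $c$, with $K$ bounded.*

*Proof.* Passing to a double cover, assume $X=S\times I$ and $c\subset S\times0$. Take as pattern all boundary edges outside the interior of $S\times1$. This pair is simple. If $c$ has least length, then $c\times I$ is essential and has $x=2\ell(c)$. Apply Lemma 2(a). ∎

## 3. A common curve on a fibre

**Lemma 4.** *Let $F$ be a fibre of a surface bundle or semi-bundle, and a subcomplex of both $P$ and $Q$. Let $G$ be the group of mapping classes generated by the monodromy, or by the two involutions. Suppose $F$ has non-peripheral curves and $G$ preserves no multicurve made of them. Then, after an isotopy of $Q$ returning $F$ to itself, some non-peripheral curve in $F$ is common.*

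*Proof.* In this proof, curves are non-peripheral. Put $\ell_t=(1-t)\ell_P+t\ell_Q$ for $0\le t\le1$. Let $s_t$ be its minimum over all curves, and call a minimiser a *$t$-systole*. Lemma 3 gives a bounded $K$ such that
$$\ell_t(gc)\le K^{|g|}\ell_t(c)\qquad(g\in G),\tag{1}$$
where $|g|$ is word length.

**Step 1: an intersection bound.** We claim that
$$i(a,b)\le72\,\ell_t(a)\ell_t(b)/s_t^2.\tag{2}$$
Shortest representatives of $a$ and $b$ in minimal position give the same graph $a\cup b$ for $P$ as for $Q$, with two sets of edge lengths. Interpolate these lengths. Cut $a$ into at most $6\ell_t(a)/s_t$ arcs of length at most $s_t/5$, and do likewise for $b$. It suffices to show that two such arcs $\alpha\subset a$ and $\beta\subset b$ meet at most twice.

No curve can be carried by $\alpha\cup\beta$ using each edge at most twice, since its length would be at most $4s_t/5$. So the simple loops determined by a maximal tree of $\alpha\cup\beta$ are trivial or peripheral. No two surround different boundary components, since their band sum would be such a curve. Hence $\alpha\cup\beta$ lies in a disc or a peripheral annulus.

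Realise $a$ and $b$ as geodesics in a flat or finite-area hyperbolic metric. In the disc case, $\alpha$ and $\beta$ meet at most once. In the annulus case, lift them to $\mathbb H^2/(z\mapsto z+1)$. Simple closed geodesics lift to semicircles of diameter less than one, and the images of two such semicircles meet at most twice. This proves (2).

**Step 2: a graph with few orbits.** Call $a$ and $b$ *adjacent* if $i(a,gb)\le72K^{|g|}$ for all $g\in G$. Let $\mathcal G$ be the resulting graph on the self-adjacent curves. By (1) and (2), any two $t$-systoles are adjacent vertices. Only finitely many curves are systoles for some $t$. By continuity, a path in $\mathcal G$ joins a $0$-systole $c_0$ to a $1$-systole $c_1$.

For a curve $c$, the subsurfaces filled by $\{gc:|g|\le m\}$ increase with $m$. When two consecutive ones agree they are $G$-invariant, and so equal $F$. Fix $m=O(|\chi(F)|+1)$ for which these systems always fill.

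The centraliser $Z$ of $G$ acts on $\mathcal G$. We claim it has boundedly many orbits of vertices. For a vertex $c$, the labelled system $(gc)_{|g|\le m+1}$ has boundedly many crossings. So it has one of boundedly many types up to homeomorphism.

Fix a vertex $c_*$ of each type. For each $c$ of that type, choose $z_c$ carrying its system to that of $c_*$. For a generator $g$ of $G$, the classes $z_cgz_c^{-1}$ and $g$ agree on the filling system $(g'c_*)_{|g'|\le m}$. By (T), there are boundedly many possibilities for $z_cgz_c^{-1}$. If $c$ and $c'$ give the same result for each generator, then $z_{c'}^{-1}z_c$ lies in $Z$ and takes $c$ to $c'$. This proves the claim.

**Step 3: passing to isotopies.** For a bundle, let $\varphi$ be the monodromy and $Z_0=\langle\varphi\rangle$. For a semi-bundle, let $\varphi$ be the product of the involutions and $Z_0=1$. We show that $[Z:Z_0]$ is bounded.

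The canonical reduction system of $\varphi$ is $G$-invariant, so it is empty. If $\varphi$ is periodic, then $Z$ is finite by (T). Otherwise $\varphi$ is (pseudo-)Anosov. For a bundle, its dilatation is at most $K$ by (1), and (T) bounds the index. For a semi-bundle, the involutions exchange the two foliations. The stretch homomorphism then vanishes on $Z$, so $Z$ is again finite.

**Step 4: shortening the path.** The quotient $\mathcal G/Z_0$ has boundedly many vertices. So a path of bounded length joins $c_0$ to $zc_1$ for some $z\in Z_0$.

If $b$ is adjacent to $a$, it crosses the filling system $(ga)_{|g|\le m}$ boundedly often. Push its arcs to the edges of the complementary discs and peripheral annuli. With (1), this shows that $\ell_P(b)/\ell_P(a)$ is bounded.

Hence $\ell_P(zc_1)$ is bounded, as is $\ell_Q(c_1)$. If $z=\varphi^k$, flow $Q$ around the bundle $k$ times. Then $zc_1$ is common. ∎

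## 4. Simple pairs

**Lemma 5.** *A simple pair in which $W$ is a handlebody or $T^2\times I$ has a common cellulation after at most 10 rounds.*

*Proof.* For a handlebody, choose a disc system $D$ cutting it into one ball, with $|D\cap\Gamma|$ least. This number is bounded, by (D). A clean boundary compression would split one disc into two, each meeting $\Gamma$ less often, and one of them could replace it. So $D$ is essential, and is common by Lemma 2(a). The pattern induced on the remaining ball has disc faces. Subdivide these and thicken $D$ to get the cellulation.

If $W=T^2\times I$, simplicity forces one end to be clean and the other to have disc faces. A vertical annulus meeting $\Gamma$ least often is essential, so it is common by Lemma 2(a). A spanning arc in it starting on $\Gamma$ is also common, because its other end may slide. Cellulate and thicken the annulus. What remains is a simple solid torus. ∎

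**Proposition 6.** *A simple pair has a common cellulation after at most $40\cdot2^d-20$ rounds. Here $d=\kappa(W)$ if $\partial W\neq\emptyset$, and $d=\kappa(W)+2$ otherwise.*

Only isotopies are used in this proposition.

*Proof.* We induct on $d$. By Lemma 5 we may assume that $W$ is not a handlebody, so $d>0$. We will use the inductive hypothesis twice and at most 20 further rounds, which gives the stated count.

**Step 1: a common surface.** If $W$ is closed, take a connected surface $F$ from Lemma 2(b), applied to $P$.

Otherwise compress $\partial W$ inwards as far as possible, and let $S$ be a resulting component of positive genus. It is incompressible, and every closed incompressible surface or disc can be isotoped off it. By duality, $H^1(W;\mathbb Q)\to H^1(S;\mathbb Q)$ is nonzero. By Cramer's rule, some integer cocycle with bounded coefficients is nonzero on $S$. It is dual to a surface of bounded weight.

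Among connected oriented surfaces whose dual class is nonzero on $S$, choose $F$ with $x(F)$ least. Then $x(F)$ is bounded. A compression or clean boundary compression would produce a competitor with smaller $x$. So $F$ is essential. It is also non-separating, has boundary, and is not a disc.

In both cases $F$ is common, by Lemma 2(a). Remove a product neighbourhood $F\times I$, leaving $N$, with copies $F^\pm$ of $F$ in its boundary. Every incompressible torus in $N$ is trivial in $W$. It is trivial in $N$ too, since $F$ cannot lie in a boundary collar. So, for either pattern on $N$ used below, the characteristic submanifold has only annuli in its frontier, and each complementary piece $X$ is simple.

These pieces have smaller $d$. To see this, take a system of non-parallel closed incompressible surfaces in $X$.

- Suppose $\partial W\ne\emptyset$. A product region in $W$ between two members misses $F$ and the frontier annuli, because these are connected to $\partial W$. So it lies in $X$, and the members remain non-parallel in $W$. None is parallel to $S$, since the class of $F$ vanishes on them. Thus $\kappa(X)<\kappa(W)$.
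- Suppose $W$ is closed. Only two copies of $F$ can become parallel, so $\kappa(X)\le\kappa(W)+1$.

**Step 2: first use of induction.** Give $N$ the pattern $(\Gamma\cap N)\cup\partial F^\pm$. Its characteristic submanifold $\Sigma_0$ is common, by Lemma 2(c). By induction, give the complementary pieces common cellulations.

We keep only the following consequences for curves in $F$. Put $\ell=\ell_P+\ell_Q$. There is a bounded $K$, which we take large compared with $n$, such that:

1. The components of $\partial(\Sigma_0\cap F^\pm)$ have $\ell\le K$.
2. If $c\subset F^\pm$ lies in a simple piece, then $\ell_Q(c)\le K\ell_P(c)$.
3. If $c\subset F^\pm$ lies in an $I$-bundle of $\Sigma_0$ with involution $\sigma$, and $\sigma c\subset F^+\cup F^-$, then $\ell(\sigma c)\le K\ell(c)$.

For the second, compare both lengths with the number of crossings with the common cellulation. The third is Lemma 3.

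**Step 3: a common pants decomposition.** We build a system $C$ of disjoint, non-parallel, non-peripheral curves in $F$.

Suppose first that $\Gamma=\emptyset$ and $F$ is a fibre of a bundle or semi-bundle structure, with a non-peripheral curve. An invariant multicurve would give a nontrivial incompressible torus, so Lemma 4 applies. We apply it before Step 2 and start $C$ with the resulting curve. In all other cases, start with $C=\emptyset$.

Put $L=K+\ell(C)$. While a curve with $\ell\le K^3L$ can be added to $C$, add it and update $L$. There are at most $3|\chi(F)|$ additions, so the final $C$ is common.

Call a component of $F-C$ *large* if it contains a curve that is non-peripheral in that component. Every such curve has $\ell>K^3L$. We claim that there is no large component.

We use subsurface projection. Say that a curve $c$ *cuts* a subsurface $U$ if it cannot be isotoped off $U$. If $c$ cuts $U$ and $U$ has non-peripheral curves, then it has one with
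$$\ell\le2\ell(c)+\ell(\partial U).\tag{3}$$
Take $c$ itself, or a suitable boundary curve of a neighbourhood of $\partial U$ and one arc of $c\cap U$. Minimal position is unique, so the same curve serves for $P$ and $Q$.

Suppose $U$ is large. Then $\ell(\partial U)\le2L$. By item 1 and (3), each copy $U^\pm$ is isotopic into a single piece of $N$. That piece is not Seifert, since $\chi(U)<0$. Nor is it simple: $U$ has a non-peripheral curve with $\ell_P\le KL$, and item 2 would give it $\ell\le K^3L$. So the piece is an $I$-bundle.

Its involution carries $U^\pm$ to a subsurface $U'$ of $\partial W$ or of $F^+\cup F^-$. Consider the second case, in which $\ell(\partial U')\le2KL$. If $C$ cut $U'$, then (3) and item 3 would give a non-peripheral curve in $U$ with $\ell\le4K^2L$. So $U'$ lies in a large component. By (3) again, $\partial U'$ does not cut that component. Hence $U'$ is isotopic to the whole component.

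Starting from $U$ in both directions, we can therefore join thickened large components to the $I$-bundles between them. This gives a clean submanifold $E\subset W$. It is either an $I$-bundle with horizontal boundary in $\partial W$, or a bundle or semi-bundle with fibre $U$. By (∗), each frontier component of $E$ cuts off a trivial region. That region cannot contain $E$, since $\pi_1U$ is non-abelian. So $W$ is $E$ with trivial regions attached.

If $E$ is an $I$-bundle, then $W$ is a handlebody or an $I$-bundle over a closed surface with empty pattern. The first was excluded, and the second is not simple.

Otherwise $\pi_1E\to\pi_1W$ is onto, so $\pi_1U$ is normal in $\pi_1W$, and hence in $\pi_1F$. This forces $U=F$ and $C=\emptyset$. The attached regions are then collars of clean tori, crossed by $F$ in spanning annuli. So $F$ is a fibre and $\Gamma=\emptyset$. But in that case we started with $C\ne\emptyset$. This proves the claim.

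**Step 4: second use of induction.** Let $A\subset\operatorname{int}F$ consist of annuli around $C$ and around a curve parallel to each component of $\partial F$. Then $\Pi=\overline{F-A}$ consists of pairs of pants and annuli.

Cut the pants along seams. Cut the annuli along spanning arcs, starting on $\Gamma$ if they meet it. These arcs are unique up to isotopy when their ends may slide along $\partial A$. So $\Pi$ has a common cellulation, and so does $\Pi\times I$.

Give $N$ the pattern formed by $\Gamma\cap N$ and the edges of $\Pi^\pm$. Its characteristic submanifold $\Sigma_1$ is common. By induction, give the complementary pieces common cellulations. We have now cellulated everything outside
$$V=\Sigma_1\cup(A\times I).$$

The only faces in $F^\pm$ that are not discs are the annuli of $A^\pm$. So only Seifert components of $\Sigma_1$ meet $F^\pm$, and their fibrations extend over $A\times I$. Thus each component of $V$ is a clean Seifert manifold or $I$-bundle. Each of its frontier annuli and tori carries a nontrivial element of $\pi_1W$.

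**Step 5: filling in.** By (∗), each frontier component of $V$ cuts off a trivial region. The graph dual to these surfaces is therefore a tree. Direct each edge away from such a region, and take a sink. This is a piece $Y$ such that every component of $\overline{W-Y}$ is a trivial region.

Suppose $Y\subset V$. If $Y$ is an $I$-bundle, then $W$ is a handlebody, which was excluded. If $Y$ is Seifert, its fibre is nontrivial in $\pi_1W$, so its fibration extends over $W$, with $\Gamma$ a union of fibres. There are two cases.

- If $\partial W\ne\emptyset$, then $W$ is a solid torus or has a nontrivial vertical annulus.
- If $W$ is closed, a fibre lies in $F$. Then $\pi_1F$ has an infinite cyclic normal subgroup, so $F$ is a torus.

Both are impossible. So $Y$ lies outside $V$ and is already cellulated.

Discard all cells outside $Y$. Give each trivial region the pattern formed by $\Gamma$ and the edges on its frontier. It is then a simple solid torus or a simple $T^2\times I$. Lemma 5 completes the cellulation. ∎

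## 5. The characteristic submanifold

Consider a circle bundle over a surface with boundary. Let $\alpha$ consist of one curve on each boundary torus, meeting each fibre there once. The *Euler number* $\varepsilon(\alpha)$ is the total number of Dehn twists along fibres needed to make $\alpha$ bound a section.

If $\alpha$ and the boundary fibres are bounded, so is $\varepsilon(\alpha)$. Over an orientable base, $\alpha$ is homologous to $\pm\varepsilon(\alpha)$ fibres. Otherwise pass to the orientation cover of the base.

**Lemma 7.** *Let $X\to S$ be an $I$-bundle with $\chi(S)<0$, or a circle bundle with $\partial S\neq\emptyset$ and common boundary fibres. Suppose the preimage $\partial_vX$ of $\partial S$ has a common cellulation. Then, after at most 100 rounds and homeomorphisms fixed on $\partial_vX$, it extends to a common cellulation of $X$. These homeomorphisms preserve each component of $\partial X$.*

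*Proof.* Identify $S$ with a section whose boundary is common. For a circle bundle, one exists by the bound on $\varepsilon$.

Refine $P$ so that $\partial S$ meets each triangle in at most one arc, and take all edges in $\partial_vX$ as the pattern. Then $S$ is essential. Write a least weight representative as a sum of fundamental surfaces. By (N1), all closed summands have $\chi\le0$.

If $\partial S\ne\emptyset$, boundedly many summands have boundary. Let $S'$ be their sum, with closed components discarded. It is connected, because each component projects to $S$ with odd degree and so contains all of $\partial S$. If $S$ is closed, let $S'$ be a summand that projects with odd degree. In both cases $S'$ is bounded, $\partial S'=\partial S$, and $\chi(S')\ge\chi(S)$.

The projection $S'\to S$ lifts to no proper connected cover. This follows from its degree on the boundary or, in the closed case, from $\chi(S')\ge\chi(S)$ and $\chi(S)<0$. So it is onto on $\pi_1$, and the same inequality makes it a homotopy equivalence. By the classification of incompressible surfaces in bundles, $S'$ is isotopic to a section.

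Sections with the same boundary differ by a homeomorphism fixed on $\partial_vX$. So after such a homeomorphism $S$ is bounded in $P$. Do the same for $Q$.

Subdivide the two induced triangulations of $S$ so that they agree on $\partial S$ and have equally many vertices. Up to isotopy they are joined by flips [Ha]. There are boundedly many such triangulations up to homeomorphisms fixing $\partial S$. So after one such homeomorphism, boundedly many flips suffice, and $S$ has a common cellulation.

The bundle with its section is determined by the orientation character of $S$. Hence this homeomorphism lifts to $X$, fixing $\partial_vX$ and preserving each boundary component.

Cellulate a neighbourhood of $S$ by prisms. Each remaining piece is a handlebody with disc faces, or a product with one clean end and all other faces discs. These are simple with $\kappa\le1$, so Proposition 6 applies. ∎

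### Proof of the Theorem

By Lemma 1, it suffices to find a common cellulation, allowing homeomorphisms of the stated kind.

If $M$ is a solid torus, a homeomorphism matches a bounded longitude in $P$ with one in $Q$. Take it as the pattern and use Lemma 5. If $(M,\emptyset)$ is simple, use Proposition 6.

Otherwise make $\Sigma$ common by Lemma 2(c). Cellulate its simple complementary pieces by Proposition 6, and its $I$-bundle components by Lemma 7. It remains to treat the Seifert components $X$ and the products $T^2\times I$ between them. Assume first that $\partial X\ne\emptyset$.

**Regular fibres.** We choose a fibration of $X$ such that each triangulation has a bounded fibre in $\partial X$. Use the first case that applies.

- If $X$ has a frontier annulus, take its core.
- If $X$ is the twisted $I$-bundle over the Klein bottle, take the slope that dies in $H_1(X;\mathbb Q)$. It is the fibre over the Möbius band.
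- Suppose $X=T^2\times I$. If it meets a simple piece, take a short slope in that piece's cellulation. If $X=M$, match two short slopes by a product homeomorphism. Otherwise $M$ is a torus bundle with no invariant slope, and Lemma 4 applies.
- In all other cases every essential annulus is vertical. Use Lemma 2(b).

A bounded fibre on one boundary torus gives one on all the others. Over an orientable base, the fibres are homologous, and when there are several boundary tori each injects in rational homology. For a non-orientable base, use the orientation cover.

The fibres at the two ends of a complementary $T^2\times I$ have different slopes. By Lemma 3, both slopes are common on one end, and they cut it into discs. Lemma 5 then cellulates the product.

**Exceptional fibres.** Work in one triangulation at a time. Take one fibre on each boundary torus as the pattern. Unless $X$ is a solid torus, Lemma 2(b) gives a bounded nontrivial vertical annulus. Cut along it and repeat until only solid tori remain.

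The cuts lie over disjoint non-parallel essential arcs in $S_0$, the base with its cone points removed. So there are at most $3|\chi(S_0)|+1$ of them. This is at most $10(\kappa(M)+1)$, as the tori over a pants decomposition of $S_0$ show.

Each exceptional fibre is the core of one of the solid tori. It is parallel to a boundary curve meeting the meridian once, so it is bounded. Thus the exceptional fibres are common.

The meridian and the regular fibre give a common cellulation of the boundary of a neighbourhood of each. Cellulate these neighbourhoods by Lemma 5 and remove them. Now $X$ is a circle bundle with cellulated frontier.

**The rest of $\partial X$.** Call the annuli and tori of $X\cap\partial M$ *free faces*. Choose curve systems $\alpha$ bounded in $P$ and $\alpha'$ bounded in $Q$, meeting each boundary fibre once and agreeing on the frontier. They differ by Dehn twists along fibres in the free faces. The exponents sum to $\pm(\varepsilon(\alpha)-\varepsilon(\alpha'))$, which is bounded.

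Twisting $P$ along a vertical annulus joining two free faces transfers a twist from one face to the other. Transfer all the twists to one face. Then $\alpha'$ is common, and with the fibres it gives a common cellulation of $\partial X$. Lemma 7 finishes $X$.

**Closed Seifert manifolds.** Finally, suppose $M=\Sigma$ is closed and not simple. In each triangulation, Lemma 2(b) gives a bounded incompressible torus $T$.

If $T$ is not a fibre of a bundle or semi-bundle, it is vertical. One of its complementary pieces then has only vertical essential annuli, which gives a bounded regular fibre on $T$.

Otherwise, since $T$ is not a JSJ torus, the monodromy or the pair of involutions has an invariant slope. The matrices are bounded by Lemma 3, so this slope can be chosen bounded. It is the regular fibre of a Seifert fibration.

The fibration of $M$ is unique up to homeomorphism, except when $M$ is the double of the twisted $I$-bundle over the Klein bottle [Ja, Chapter VI]. There we choose the slope that gives the circle bundle over the Klein bottle. This is any slope if $T$ is non-separating, and the fibre over the two Möbius bands if $T$ separates.

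So after a homeomorphism, a fibred neighbourhood of one regular fibre is common. Cellulate and remove it as we did for the exceptional fibres. This reduces to the case $\partial X\neq\emptyset$.

**The count.** Non-parallel closed surfaces in a simple piece can become parallel in $M$ only in pairs, as copies of frontier tori. So every simple piece has $d\le2\kappa(M)+2$. Including Lemma 1, the total number of rounds is at most
$$40\cdot2^{2\kappa(M)+2}+10(\kappa(M)+1)+400\le2^{2\kappa(M)+10}.$$
Each round adds 100 to the height of the tower, so the height is less than $2^{2\kappa(M)+20}$. Apart from isotopies, every homeomorphism used was supported in $\Sigma$ and preserved each component of $\partial M$. ∎

## References

- [B] B. Bowditch, Intersection numbers and the hyperbolicity of the curve complex, *J. Reine Angew. Math.* 598 (2006).
- [CL] A. Coward, M. Lackenby, An upper bound on Reidemeister moves, *Amer. J. Math.* 136 (2014).
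- [FM] B. Farb, D. Margalit, *A Primer on Mapping Class Groups*, Princeton, 2012.
- [Ha] A. Hatcher, On triangulations of surfaces, *Topology Appl.* 40 (1991).
- [He] G. Hemion, On the classification of homeomorphisms of 2-manifolds and the classification of 3-manifolds, *Acta Math.* 142 (1979).
- [HLP] J. Hass, J. Lagarias, N. Pippenger, The computational complexity of knot and link problems, *J. ACM* 46 (1999).
- [I] N. Ivanov, *Subgroups of Teichmüller Modular Groups*, AMS, 1992.
- [Ja] W. Jaco, *Lectures on Three-Manifold Topology*, AMS, 1980.
- [JO] W. Jaco, U. Oertel, An algorithm to decide if a 3-manifold is a Haken manifold, *Topology* 23 (1984).
- [JS] W. Jaco, P. Shalen, *Seifert Fibered Spaces in 3-Manifolds*, Mem. AMS 220, 1979.
- [JT] W. Jaco, J. Tollefson, Algorithms for the complete decomposition of a closed 3-manifold, *Illinois J. Math.* 39 (1995).
- [Jo] K. Johannson, *Homotopy Equivalences of 3-Manifolds with Boundaries*, Lecture Notes in Math. 761, 1979.
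- [KP] T. Kalelkar, A. Phanse, An upper bound on Pachner moves relating geometric triangulations, arXiv:1902.02163.
- [L] M. Lackenby, A polynomial upper bound on Reidemeister moves for each link type, arXiv:2602.09923.
- [Ma] S. Matveev, *Algorithmic Topology and Classification of 3-Manifolds*, 2nd ed., Springer, 2007.
- [M1] A. Mijatović, Simplifying triangulations of $S^3$, *Pacific J. Math.* 208 (2003).
- [M2] A. Mijatović, Triangulations of Seifert fibred manifolds, *Math. Ann.* 330 (2004).
- [M3] A. Mijatović, Triangulations of fibre-free Haken 3-manifolds, *Pacific J. Math.* 219 (2005).
- [M4] A. Mijatović, Simplicial structures of knot complements, *Math. Res. Lett.* 12 (2005), arXiv:math/0306117.
- [Pe] R. Penner, Bounds on least dilatations, *Proc. AMS* 113 (1991).
- [W] F. Waldhausen, On irreducible 3-manifolds which are sufficiently large, *Ann. of Math.* 87 (1968).
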